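\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathrm{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

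\title{Automorphisms and moduli of hypersurfaces in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification}: 14M25, 14J70, 14J50, 14D23.\\
\emph{Key words}: toric varieties, quasismooth hypersurfaces, automorphism groups, moduli spaces.}

\begin{document}

\begin{abstract}
We prove that the quasismooth hypersurfaces of class $\alpha$ in a complete toric variety, over any field, have finite stabilizers and a separated coarse moduli space as soon as $\alpha-2D$ is big for every invariant prime divisor $D$. The constant $2$ cannot be lowered, and the automorphism group of the toric variety need not be reductive. A similar statement holds for hypersurfaces with points of higher multiplicity. Under a stronger positivity assumption we also show that the stabilizers are \'etale, which extends to toric varieties the classical theorem on vector fields on smooth projective hypersurfaces.
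\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complete toric variety of dimension $n\geq 1$ over a field $\KK$; toric varieties are normal and split. Write $D_\rho\in\Cl(X)$ for the class of the invariant prime divisor attached to a ray $\rho$ of its fan. The variety $X$ is a quotient of an open subset $Z$ of the affine space whose coordinate ring is the Cox ring of $X$. A \emph{hypersurface} of class $\alpha\in\Cl(X)$ is an effective Weil divisor $Y$ in this class. It is given by a homogeneous element $f$ of degree $\alpha$ of the Cox ring. We say that $Y$ has \emph{multiplicity at most $m$} if $f$ vanishes to order at most $m$ at every geometric point of $Z$, and that $Y$ is \emph{quasismooth} if this holds with $m=1$. For smooth $X$, these are the usual notions of multiplicity and smoothness.

Hypersurfaces of multiplicity at most $m$ form an open subset $U_{\alpha,m}$ of the linear system $|\alpha|$. It is acted on by the subgroup $\Aut_{X,\alpha}$ of the automorphism group-scheme $\Aut_X$ that fixes $\alpha$. We denote by $\Aut_{X,Y}$ the scheme-theoretic stabilizer of $Y$. The moduli problem for toric hypersurfaces asks whether this action has a quotient. The difficulty is that $\Aut_X$ is in general not reductive. Our main result is the following.

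\begin{theorem}\label{thm main}
Let $X$ be a complete toric variety of dimension $n$ over $\KK$ and let $\alpha\in\Cl(X)$.
\begin{enumerate}[$(i)$]
\item\label{proper} Let $m\geq 1$ and assume that $\alpha-2mD_\rho$ is big for every $\rho$. Then $\Aut_{X,\alpha}$ acts properly on $U_{\alpha,m}$, with finite stabilizers. The stack $[U_{\alpha,m}/\Aut_{X,\alpha}]$ is separated and has a coarse moduli space, which is a separated algebraic space of finite type over $\KK$.
\item\label{etale} Assume that $X$ is simplicial, that the multiplicities of its cones are invertible in $\KK$, and that $\alpha-3D_\rho$ is nef for every $\rho$. If $n\leq 2$, assume moreover that $K_X+\alpha$ is ample. Then $\Aut_{X,Y}$ is finite and \'etale for every quasismooth $Y$ of class $\alpha$. Hence $[U_{\alpha,1}/\Aut_{X,\alpha}]$ is a smooth separated Deligne--Mumford stack.
\item\label{fields} Assume that $X$ is smooth, that $n\geq 3$, and that $\alpha\cdot C\geq 3$ for every invariant curve $C$. Then $H^0(Y,T_Y)=0$ for every smooth $Y$ of class $\alpha$.
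\end{enumerate}
\end{theorem}

In \eqref{proper}, the variety $X$ need not be projective or simplicial, and $\alpha$ need not be Cartier or ample. If $\alpha$ is the ample class of a lattice polytope $P$, the hypothesis says that $P$ has lattice width greater than $2m$ with respect to each of its facet normals. For a well-formed weighted projective space $\PP(a_0,\dots,a_n)$ and hypersurfaces of degree $d$, it reads $d>2m\max_i a_i$. Quadrics show that it cannot be weakened in general (see Remark \ref{rem sharp}).

We deduce properness from an extension theorem for automorphisms, which also holds in mixed characteristic (the notation is explained in Section \ref{sec prelim}).

\begin{theorem}\label{thm extension}
Let $R$ be a discrete valuation ring with fraction field $K$, and let $X_R$ be the toric scheme over $R$ defined by a complete fan. Let $f,f'\in S_{R,\alpha}$ be polynomials whose reductions define hypersurfaces of multiplicity at most $m$ and $m'$, respectively. Assume that $\alpha-(m+m')D_\rho$ is big for every $\rho$. Then every automorphism of $X_K$ sending the hypersurface defined by $f$ to the one defined by $f'$ extends to an automorphism of $X_R$.
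\end{theorem}

For $X=\PP^n$ these results are known. Finiteness of the stabilizers of smooth hypersurfaces is a theorem of Matsumura and Monsky \cite{MM}, the moduli space comes from the stability of smooth hypersurfaces \cite[Prop.~4.2]{GIT}, and vector fields in arbitrary characteristic are treated in \cite[\S11.7]{KS}. Koll\'ar observed that the action remains proper on hypersurfaces whose multiplicities are smaller than half of the degree \cite{Kollar}, and Benoist obtained separatedness for smooth complete intersections \cite{Benoist}. The theorem of Matsusaka and Mumford \cite{MatMum} gives separatedness for smooth polarized varieties that are not ruled. This hypothesis is hard to control in our setting, which includes many Fano hypersurfaces.

For projective simplicial toric varieties over $\CC$, the moduli problem was considered by Batyrev and Cox \cite[\S13]{BC}. Because the group is not reductive, they took the quotient of an unspecified invariant open subset only, which they called a generic coarse moduli space. Using non-reductive geometric invariant theory, Bunnett \cite{Bunnett} constructed quasi-projective moduli spaces of quasismooth hypersurfaces of Cartier degree in weighted projective spaces satisfying an additional condition. He also proved that stabilizers are finite in weighted projective spaces outside low degrees. Esser \cite{Esser} then found the exact range of finiteness over $\CC$ for well-formed quasismooth weighted hypersurfaces: either $d>2\max_i a_i$, or $d=2\max_i a_i$ and the largest weight occurs once. Theorem \ref{thm main} does not cover this last borderline case. On the other hand, it yields a moduli space for \emph{all} quasismooth hypersurfaces of a given class, in \emph{every} complete toric variety and every characteristic, under a purely numerical condition. We do not address whether this space is quasi-projective.

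\section{Preliminaries on Cox rings and hypersurfaces}\label{sec prelim}

We use \cite{Cox,CLS} as general references. Let $M$ and $N$ be dual lattices of rank $n$ and let $\Sigma$ be a complete fan in $N_\RR$. We denote by $\Sigma(1)$ and $\sigma(1)$ the sets of rays of $\Sigma$ and of a cone $\sigma$, and we use the same letter for a ray and for its primitive generator. There is an exact sequence
\begin{equation}\label{eq Cl}
0\to M\to\ZZ^{\Sigma(1)}\to\Cl(X)\to 0,
\end{equation}
whose first map is $e\mapsto(\langle\rho,e\rangle)_\rho$. A class is \emph{big} if its image in $\Cl(X)_\RR$ can be written as $\sum_\rho b_\rho D_\rho$ with all $b_\rho>0$. When $X$ is simplicial, we call a class ample or nef if a positive multiple of it is an ample or nef Cartier class. Ample classes are big. The \emph{multiplicity} of a simplicial cone $\sigma$ is the index of the subgroup generated by $\sigma(1)$ in $N\cap\RR\sigma$.

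The Cox ring is $S=\ZZ[x_\rho\mid\rho\in\Sigma(1)]$, graded by $\deg x_\rho=D_\rho$. For a ring $A$ we put $S_A=S\otimes A$ and we write $S_{A,\beta}$ for its part of degree $\beta$. Since $\Sigma$ is complete, no non-constant monomial has degree $0$. Let $Z\subset\Spec S$ be the open set of points whose vanishing coordinates are indexed by rays of a single cone of $\Sigma$. The toric scheme $X_A$ is the good quotient of $Z_A$ by the diagonalizable group $H$ with character group $\Cl(X)$. In particular, the quotient map $p$ is affine and $p_*\OO_{Z_A}=\bigoplus_\beta\OO_{X_A}(\beta)$.

We identify a graded endomorphism of $S_A$ with the tuple $g=(g_\rho)$ of images of the variables, so that $g_\rho\in S_{A,D_\rho}$. The image of a polynomial $f$ is then $f(g)$.

Recall that $e\in M$ is a \emph{Demazure root} if $\langle\rho_e,e\rangle=-1$ for one ray $\rho_e$ and $\langle\rho,e\rangle\geq0$ for all other rays. Putting $\chi^e=\prod_\rho x_\rho^{\langle\rho,e\rangle}$, we see from \eqref{eq Cl} that the monomials of degree $D_\rho$ other than $x_\rho$ are the $x_\rho\chi^e$, for the roots $e$ with $\rho_e=\rho$. We call \emph{elementary} a graded automorphism that sends $x_{\rho_e}$ to $x_{\rho_e}(1+s\chi^e)$, for a scalar $s$, and fixes the other variables. On characters of the torus it acts by
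\begin{equation}\label{eq root}
\chi^u\mapsto\chi^u(1+s\chi^e)^{\langle\rho_e,u\rangle}.
\end{equation}

We need the following description of $\Aut_X$. It is due to Demazure \cite{De} for smooth $X$, and to Liendo and Lucchini Arteche for complete toric varieties over any field \cite[Thm.~2 and its proof]{LL}. Formula \eqref{eq root} defines an additive one-parameter subgroup of $\Aut_X$, called a root subgroup. The group-scheme $\Aut_X$ is smooth, its neutral component is generated by the torus and the root subgroups, and its Lie algebra is spanned by their Lie algebras. Every connected component contains an automorphism induced by an automorphism of $\Sigma$. It follows that $\Aut_X$ is an affine algebraic group.

The next lemma goes back to Cox \cite[\S4]{Cox} in the simplicial complex case. We include a proof in the generality we need.

\begin{lemma}\label{lem lift}
Every graded automorphism of $S_A$ preserves $Z_A$, and hence induces an automorphism of $X_A$. If $A$ is an algebraically closed field, every point of the neutral component of $\Aut_{X_A}$ is induced in this way.
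\end{lemma}

\begin{proof}
The first assertion can be checked on geometric fibers, so let $A$ be an algebraically closed field. Number the distinct degrees $\delta_1,\dots,\delta_r$ of the variables so that $i\leq j$ whenever $\delta_j-\delta_i$ is effective. A graded automorphism sends a variable of degree $\delta_j$ to a linear form in the variables of degree $\delta_j$ plus a polynomial in the variables of degrees $\delta_1,\dots,\delta_{j-1}$. Its linear blocks are invertible, so it is a product of diagonal and elementary automorphisms.

Diagonal automorphisms preserve $Z$. Consider an elementary one, attached to a root $e$, and a point $z\in Z$ whose vanishing coordinates are indexed by $I\subset\sigma(1)$. The vanishing coordinates of its image are indexed by a subset of $I\cup\{\rho_e\}$. There is nothing to prove if $\rho_e\in\sigma(1)$ or if the monomial $x_{\rho_e}\chi^e$ vanishes at $z$. Otherwise $I$ lies in the face $\tau=\sigma\cap e^\perp$ of $\sigma$. Take $w$ in the relative interior of $\tau$. By completeness, some cone $\sigma'\in\Sigma$ contains $w+\varepsilon\rho_e$ for all small $\varepsilon>0$. It contains $w$, hence $\tau$. As $e$ takes a negative value on $\sigma'$, it also contains $\rho_e$. Thus the image of $z$ lies in $Z$.

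The second assertion follows from the description of $\Aut_X$ above.
\end{proof}

We turn to hypersurfaces. Let $A$ be a $\KK$-algebra and let $f\in S_{A,\alpha}$ be non-zero over every residue field of $A$. Multiplication by $f$ is a fiberwise injective map $\OO_{X_A}(-\alpha)\to\OO_{X_A}$, so it defines a closed subscheme $Y_f\subset X_A$ that is flat over $A$. The endomorphism ring of $\OO_{X_A}(-\alpha)$ is $A$, by flat base change from $\KK$. Therefore
\begin{equation}\label{eq unit}
Y_f=Y_{f'}\quad\Longleftrightarrow\quad f'\in A^\times f.
\end{equation}
Moreover, if $\varphi$ is induced by a graded automorphism $g$, then $\varphi^{-1}(Y_f)=Y_{f(g)}$.

By \eqref{eq unit}, the projective space $|\alpha|$ of lines in $S_{\KK,\alpha}$ maps to the Hilbert space of $X$ by a proper monomorphism, that is, by a closed immersion. By Lemma \ref{lem lift}, the neutral component of $\Aut_X$ acts trivially on $\Cl(X)$. Let $\Aut_{X,\alpha}$ be the union of the components that fix $\alpha$. Its geometric points preserve $|\alpha|$, and $\Aut_{X,\alpha}\times|\alpha|$ is reduced. Hence $\Aut_{X,\alpha}$ acts on $|\alpha|$, and the stabilizer $\Aut_{X,Y}$ is the group-scheme of automorphisms of $X$ that preserve the subscheme $Y$.

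Finally, write the Taylor expansion of $f$ as
\[
f(x+y)=\sum_{\nu}f^{[\nu]}(x)\,y^\nu,
\]
where $\nu$ runs over multi-indices. The $f^{[\nu]}$ are homogeneous and have coefficients in the same ring as $f$. The hypersurface $Y_f$ has multiplicity at most $m$ exactly when the $f^{[\nu]}$ with $|\nu|\leq m$ have no common zero in $Z$. The common zeros form a closed $H$-stable subset of $|\alpha|\times Z$. Its image in $|\alpha|\times X$ is closed, and so is its image in $|\alpha|$. Thus $U_{\alpha,m}$ is open. It is stable under $\Aut_{X,\alpha}$ by Lemma \ref{lem lift}, since automorphisms of $\Sigma$ only permute the variables.

\section{Proof of Theorem \ref{thm extension}}\label{sec extension}

Let $\pi$ be a uniformizer of $R$ and let $\kappa$ be the residue field. For a non-zero polynomial $q$ over $K$, let $v(q)$ be the smallest valuation of its coefficients. A bar denotes reduction modulo $\pi$.

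We may replace $R$ by a discrete valuation ring $R'$ that dominates it and whose fraction field is a finite extension of $K$. Indeed, an automorphism of $X_K$ extends to $X_R$ if and only if both projections from the schematic closure of its graph to $X_R$ are isomorphisms. This closure commutes with the faithfully flat base change $R\to R'$, and being an isomorphism descends. We refer to such a replacement as \emph{extending $R$}.

The plan is to lift the given automorphism and its inverse to integral endomorphisms of the Cox ring. Their composite is then a rescaling of the variables, and we show that the hypersurfaces force this rescaling to be trivial.

We say that a graded automorphism $g$ of $S_K$ is \emph{normalized} if all $g_\rho$ lie in $S_R$ and there is a cone $\sigma\in\Sigma$ such that $\bar g_\rho\neq0$ for all $\rho\notin\sigma(1)$. In this case $\bar g=(\bar g_\rho)$ is a point of $Z$ with values in the fraction field of $S_\kappa$.

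\begin{lemma}\label{lem normalize}
Let $g$ be a graded automorphism of $S_K$. After extending $R$, there is a homomorphism $c\colon\Cl(X)\to\ZZ$ such that $(\pi^{c(D_\rho)}g_\rho)_\rho$ is normalized. This tuple induces the same automorphism of $X_K$ as $g$.
\end{lemma}

\begin{proof}
By completeness, the vector $\sum_\rho v(g_\rho)\rho$ lies in a cone $\sigma\in\Sigma$. Write it as $\sum_\rho b_\rho\rho$, with rational $b_\rho\geq0$ that vanish for $\rho\notin\sigma(1)$. After adjoining a root of $\pi$, we may assume that the $b_\rho$ are integers. Since $\sum_\rho(b_\rho-v(g_\rho))\rho=0$, the sequence \eqref{eq Cl} gives a homomorphism $c$ with $c(D_\rho)=b_\rho-v(g_\rho)$. Then $v(\pi^{c(D_\rho)}g_\rho)=b_\rho$, as required. The rescaling is an element of $H(K)$, which acts trivially on $X_K$.
\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{lem estimate}
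Let $g,h$ be graded automorphisms of $S_K$ with coefficients in $R$, with $g$ normalized. Assume that, for some homomorphism $c\colon\Cl(X)\to\ZZ$,
\begin{equation}\label{eq inverse}
h_\rho(g)=g_\rho(h)=\pi^{c(D_\rho)}x_\rho\quad\text{for all }\rho,
\end{equation}
and put $\mu=\max_\rho c(D_\rho)$. Let $f,f'\in S_{R,\alpha}$ satisfy $f'(g)=\lambda f$ with $\lambda\in K^\times$. If the reduction of $f'$ defines a hypersurface of multiplicity at most $m'$, then $v(\lambda)\leq m'\mu$.
\end{lemma}

\begin{proof}
Since $g$ and $h$ are integral, \eqref{eq inverse} gives $c(D_\rho)\geq0$ for all $\rho$. Introduce a second set of variables $y=(y_\rho)$. We have
\[
h_\rho(g+\pi^\mu y)\equiv h_\rho(g)=\pi^{c(D_\rho)}x_\rho \pmod{\pi^\mu R[x,y]}.
\]
As $\mu\geq c(D_\rho)$, there are polynomials $q_\rho\in R[x,y]$ such that
\[
h_\rho(g+\pi^\mu y)=\pi^{c(D_\rho)}q_\rho .
\]
Substitute both of these tuples into $g_\rho$. The left-hand side gives $\pi^{c(D_\rho)}(g_\rho+\pi^\mu y_\rho)$, by \eqref{eq inverse}. The right-hand side gives $\pi^{c(D_\rho)}g_\rho(q)$, because $g_\rho$ is homogeneous of degree $D_\rho$. Hence $g+\pi^\mu y=g(q)$, and so
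\[
\sum_\nu\pi^{\mu|\nu|}f'^{[\nu]}(g)\,y^\nu=f'(g+\pi^\mu y)=f'(g(q))=\lambda f(q)\in\lambda R[x,y].
\]
Suppose that $v(\lambda)>m'\mu$. Comparing the coefficients of $y^\nu$, we find that $f'^{[\nu]}(g)$ is divisible by $\pi$ whenever $|\nu|\leq m'$. Thus the reduction of $f'$ vanishes to order greater than $m'$ at $\bar g$. This is impossible, since $\bar g$ is a point of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm extension}]
Let $\varphi$ be an automorphism of $X_K$ sending $Y_f$ to $Y_{f'}$. Automorphisms of $\Sigma$ act on $X_R$ by permuting the variables, which preserves multiplicities. Composing $\varphi$ with one of them and changing $f'$ accordingly, we may assume that $\varphi$ lies in the neutral component. The new $f'$ still has degree $\alpha$, since the neutral component acts trivially on $\Cl(X)$.

By Lemmas \ref{lem lift} and \ref{lem normalize}, after extending $R$ we may assume that $\varphi$ is induced by a normalized graded automorphism $g$. By \eqref{eq unit} we have $f'(g)=\lambda f$ for some $\lambda\in K^\times$. Apply Lemma \ref{lem normalize} to the inverse of $g$. After a further extension, which keeps $g$ normalized, we obtain a normalized graded automorphism $h$ and a homomorphism $c$ satisfying \eqref{eq inverse}. Substituting $h$ into $f'(g)=\lambda f$ gives
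\[
f(h)=\lambda'f',\qquad\text{where}\quad\lambda\lambda'=\pi^{c(\alpha)}.
\]
Choose $\rho_0$ such that $\mu=c(D_{\rho_0})$ is the largest of the $c(D_\rho)$. Lemma \ref{lem estimate} applies to $g$ and, with the roles exchanged, to $h$. It yields $v(\lambda)\leq m'\mu$ and $v(\lambda')\leq m\mu$. Adding these inequalities, we get
\[
c\bigl(\alpha-(m+m')D_{\rho_0}\bigr)\leq0 .
\]
The class in parentheses is a combination of all the $D_\rho$ with positive coefficients, and $c(D_\rho)\geq0$ for all $\rho$. Hence $c=0$. By \eqref{eq inverse}, $g$ and $h$ are mutually inverse automorphisms of $S_R$. By Lemma \ref{lem lift}, $g$ induces an automorphism of $X_R$, and it extends $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

\subsection*{Proof of Theorem \ref{thm main}~\eqref{proper}}
Put $G=\Aut_{X,\alpha}$ and $U=U_{\alpha,m}$, and consider
\[
G\times U\to U\times U,\qquad(\varphi,Y)\mapsto(\varphi(Y),Y).
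\]
This morphism is affine and of finite type, so we only have to check the existence part of the valuative criterion. Let $R$ be a discrete valuation ring over $\KK$ with fraction field $K$. Let $Y,Y'\in U(R)$, and let $\varphi\in G(K)$ send $Y_K$ to $Y'_K$. By Theorem \ref{thm extension}, $\varphi$ extends to an $R$-point of $\Aut_X$. This point lies in the closed subgroup $G$, and it sends $Y$ to $Y'$ because $U$ is separated.

The morphism above is therefore proper, and hence finite. In particular, stabilizers are finite and $[U/G]$ has finite diagonal. By the theorem of Keel and Mori \cite{KM}, an algebraic stack of finite type over $\KK$ with finite diagonal has a coarse moduli space, which is a separated algebraic space of finite type. \qed

\begin{remark}\label{rem sharp}
The constant $2m$ is optimal for every $m$. On $\PP^n$, the $m$-th power of the equation of a smooth quadric has degree $2m$, multiplicity $m$ and a stabilizer of positive dimension.

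Without any hypothesis on $\alpha$, a coarse moduli space may fail to exist even for smooth ample hypersurfaces. On $\PP^1\times\PP^1$ over $\CC$, consider the graphs $Y_s$ of the maps $z\mapsto z^3+sz$. The curves $Y_s$ with $s\neq0$ lie in a single orbit. Their limit $Y_0$ lies in a different one, since $z\mapsto z^3$ is totally ramified at two points. An invariant morphism to an algebraic space cannot separate these two orbits.
\end{remark}

\subsection*{Proof of Theorem \ref{thm main}~\eqref{etale}}
We may assume that $\KK$ is algebraically closed. As in the classical case \cite{MM,KS}, we rule out linear relations of low degree among an equation and its partial derivatives by means of a Koszul complex. On a general toric variety these polynomials do not form a regular sequence in the Cox ring, so we work with sheaves on $Z$.

We begin with two numerical observations. Let $C$ be an invariant curve. Some $D_\rho$ has positive degree on $C$, and $\alpha\cdot C\geq 3D_\rho\cdot C$. Hence $\alpha$ is ample, and so is
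\[
\alpha-2D_\rho=\tfrac13\alpha+\tfrac23(\alpha-3D_\rho).
\]
Thus part \eqref{proper} applies with $m=1$. Next, $D_\rho\cdot C=0$ unless $\rho$ is one of the $n+1$ rays of the two maximal cones adjacent to the wall defining $C$. Therefore $-K_X\cdot C\leq\frac{n+1}{3}\,\alpha\cdot C$. For $n\geq3$ we have $\frac{n+1}{3}<\frac n2$. Using the additional hypothesis when $n\leq 2$, we get in all dimensions:
\begin{equation}\label{eq adjoint}
K_X+l\alpha\ \text{ is ample for every integer } l\geq n/2 .
\end{equation}

Let $V=\Cl(X)\otimes\KK$ and $W=V^\vee=\Hom(\Cl(X),\KK)$. For a maximal cone $\sigma$, the sequence \eqref{eq Cl} shows that the $D_\rho$ with $\rho\notin\sigma(1)$ generate a subgroup of $\Cl(X)$ whose index is the multiplicity of $\sigma$. This index is invertible in $\KK$, so
\begin{equation}\label{eq span}
\text{the classes } D_\rho \text{ with }\rho\notin\sigma(1)\text{ span } V.
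\end{equation}

In the rest of this proof, sheaves are $H$-equivariant sheaves on $Z_\KK$, and $H^j(\cF)$ denotes the part of degree $0$ of $H^j(Z_\KK,\cF)$. We write $\OO(\beta)$ for the structure sheaf with its grading shifted by $\beta$, so that $H^j(\OO(\beta))=H^j(X,\OO_X(\beta))$. If $\beta$ is ample, the Batyrev--Borisov vanishing theorem and toric Serre duality give
\begin{equation}\label{eq BB}
H^j(\OO(-\beta))=0\ \text{ for } j\neq n,\qquad H^n(\OO(-\beta))^\vee\simeq S_{\KK,K_X+\beta},
\end{equation}
compatibly with multiplication by the variables. See \cite[Thms.~9.2.7 and 9.2.10]{CLS}, whose proofs do not depend on the ground field.

Put $\cE=\bigoplus_\rho\OO(D_\rho)$. The Euler map
\[
W\otimes\OO\to\cE,\qquad w\mapsto(w(D_\rho)x_\rho)_\rho,
\]
is injective on every fiber by \eqref{eq span}. Its cokernel $\cT$ is thus locally free of rank $n$.

\begin{proposition}\label{prop vanishing}
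Under the hypotheses of Theorem \ref{thm main}~\eqref{etale}, we have
\[
H^j\bigl(\textstyle\bigwedge^q\cT\otimes\OO(-(j+1)\alpha)\bigr)=0\qquad\text{for }\ 0\leq j\leq n-1\ \text{ and }\ 0\leq q\leq j+2 .
\]
\end{proposition}

\begin{proof}
Put $\beta=(j+1)\alpha$. The surjection $\cE^\vee\to V\otimes\OO$ has kernel $\cT^\vee$. In any characteristic it gives an exact Koszul complex
\[
0\to\textstyle\bigwedge^q\cT^\vee\to\bigwedge^q\cE^\vee\to\bigwedge^{q-1}\cE^\vee\otimes V\to\dots\to\OO\otimes\Sym^qV\to0 .
\]
Dualizing and twisting, we obtain a left resolution $\cF_\bullet$ of $\bigwedge^q\cT\otimes\OO(-\beta)$ with terms
\[
\cF_a=\bigoplus_{|I|=q-a}\OO(D_I-\beta)\otimes(\Sym^aV)^\vee,\qquad 0\leq a\leq q,
\]
where $I\subset\Sigma(1)$ and $D_I=\sum_{\rho\in I}D_\rho$. Since $|I|\leq j+2<3(j+1)$, the class
\[
\beta-D_I=\Bigl(j+1-\frac{|I|}{3}\Bigr)\alpha+\frac13\sum_{\rho\in I}(\alpha-3D_\rho)
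\]
is ample. By \eqref{eq BB}, the $\cF_a$ have cohomology only in degree $n$. The group in the statement is therefore the homology of the complex $H^n(\cF_\bullet)$ in position $a=n-j\geq1$. If $n-j>q$, it vanishes trivially.

Assume that $n-j\leq q$. Then $n\leq 2(j+1)$, so $K_X+\beta$ is ample by \eqref{eq adjoint}. By \eqref{eq BB}, the dual of $H^n(\cF_\bullet)$ has terms
\[
\bigoplus_{|I|=q-a}S_{\KK,K_X+\beta-D_I}\,\xi_I\otimes\Sym^aV,
\]
where the $\xi_I$ are exterior monomials in symbols $\xi_\rho$, and its differential is the contraction $\xi_\rho\mapsto x_\rho\otimes D_\rho$. Give $\xi_\rho$ the same multidegree in $\ZZ^{\Sigma(1)}$ as $x_\rho$. The complex then splits into summands indexed by the monomials $x^u$ of degree $K_X+\beta$. If $J=\{\rho\mid u_\rho>0\}$, the summand of $x^u$ has terms
\[
\textstyle\bigwedge^{q-a}\KK^J\otimes\Sym^aV .
\]
It is a graded piece of the Koszul complex of the linear forms $D_\rho$, $\rho\in J$, over the polynomial ring $\Sym V$.

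Now $u$ corresponds to a point of the polytope of the ample class $K_X+\beta$, whose normal fan is $\Sigma$. The rays outside $J$ index the facets through this point, so they belong to a single maximal cone. By \eqref{eq span}, the linear forms indexed by $J$ span $V$. Their Koszul homology is then the exterior algebra on the kernel of $\KK^J\to V$, placed in position $a=0$. In particular, it vanishes in position $n-j$.
\end{proof}

Let $Y=Y_f$ be quasismooth of class $\alpha$. Let $\cD$ be the cokernel of
\[
W\otimes\OO\to\cE\oplus\OO,\qquad w\mapsto\bigl((w(D_\rho)x_\rho)_\rho,\,-w(\alpha)\bigr).
\]
It sits in an exact sequence $0\to\OO\to\cD\to\cT\to0$, so it is locally free of rank $n+1$. By Euler's formula, the map
\[
\cE\oplus\OO\to\OO(\alpha),\qquad(g,\lambda)\mapsto\sum_\rho g_\rho\frac{\partial f}{\partial x_\rho}+\lambda f,
\]
factors through $\cD$. It is surjective because $Y$ is quasismooth. The kernel $\cK$ of $\cD\to\OO(\alpha)$ therefore has the Koszul resolution
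\[
0\to\textstyle\bigwedge^{n+1}\cD\otimes\OO(-n\alpha)\to\dots\to\bigwedge^{2}\cD\otimes\OO(-\alpha)\to\cK\to0 .
\]
Its term in position $j$, for $0\leq j\leq n-1$, is $\bigwedge^{j+2}\cD\otimes\OO(-(j+1)\alpha)$. Since $\bigwedge^{j+2}\cD$ is an extension of $\bigwedge^{j+2}\cT$ by $\bigwedge^{j+1}\cT$, Proposition \ref{prop vanishing} shows that $H^j$ of this term vanishes. Hence $H^0(\cK)=0$.

Take now $\delta\in\Lie(\Aut_{X,Y})$. Recall that $\Lie(\Aut_X)$ is spanned by the Lie algebras of the root subgroups and by the Lie algebra $N\otimes\KK$ of the torus. The former are induced by elementary automorphisms over $\KK[\varepsilon]$, where $\varepsilon^2=0$. The latter is induced by diagonal ones, since the rays span $N\otimes\KK$ by our assumption on multiplicities. So $\delta$ is induced by a graded automorphism $x_\rho\mapsto x_\rho+\varepsilon g_\rho$ of $S_{\KK[\varepsilon]}$. As it preserves $Y$, we deduce from \eqref{eq unit} that
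\[
\sum_\rho g_\rho\frac{\partial f}{\partial x_\rho}+\lambda f=0\quad\text{for some }\lambda\in\KK .
\]
The image of $(g,\lambda)$ in $H^0(\cD)$ thus lies in $H^0(\cK)=0$. It follows that $g_\rho=w(D_\rho)x_\rho$ for some $w\in W$. Our graded automorphism is then an element of $H(\KK[\varepsilon])$, and $\delta=0$.

The finite group-scheme $\Aut_{X,Y}$ has trivial Lie algebra, so it is \'etale. The stack $[U_{\alpha,1}/\Aut_{X,\alpha}]$ therefore has finite unramified diagonal. It is smooth because $U_{\alpha,1}$ and $\Aut_{X,\alpha}$ are. \qed

\begin{remark}
The additional hypothesis in dimension $2$ cannot be dropped. The stabilizer of a smooth plane cubic contains the $3$-torsion of its Jacobian, which is not reduced in characteristic $3$.
\end{remark}

\subsection*{Proof of Theorem \ref{thm main}~\eqref{fields}}
We first check that part \eqref{etale} applies. The class $\alpha$ is ample, and its polytope $P$ is a simple lattice polytope whose edges have lattice length at least $3$. Fix a ray $\rho$, and let $\ell$ be the lattice distance to the corresponding facet. Every vertex outside this facet lies on an edge along which $\ell$ decreases, and it decreases by at least $3$. So $\ell\geq3$ at all these vertices. Since $P$ is simple, $P\cap\{\ell\geq t\}$ has the same normal fan as $P$ for $0\leq t<3$. Thus $\alpha-tD_\rho$ is ample for such $t$, and $\alpha-3D_\rho$ is nef.

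Twisting the Euler sequence of $X$, we get
\[
0\to W\otimes\OO_X(-\alpha)\to\bigoplus_\rho\OO_X(D_\rho-\alpha)\to T_X(-Y)\to0 .
\]
The classes $\alpha$ and $\alpha-D_\rho$ are ample and $n\geq3$, so \eqref{eq BB} gives $H^1(X,T_X(-Y))=0$. Hence a vector field on $Y$, viewed as a section of $T_X|_Y$, extends to a vector field on $X$. The extension is tangent to $Y$, so it belongs to $\Lie(\Aut_{X,Y})$. This Lie algebra is zero by part \eqref{etale}, and the theorem is proved. \qed

\end{document}
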